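\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\bt}{\mathbf t}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\Rec}{Rec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
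\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Parametric Presburger Arithmetic on Curves:\\ Logic, Automata, and Linear Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parametric Presburger family is a collection of sets $S_\bt\subseteq\Z^d$, for $\bt\in\Z^k$, given by a first-order formula in linear inequalities whose coefficients are polynomials in $\bt$. Bogart, Goodrick, and Woods proved that for $k=1$ these families are eventually quasi-polynomial. We extend their theorem from the line to every algebraic curve in $\C^k$. The integer points of a curve form a finite set together with finitely many sequences. Along each sequence, nonemptiness of $S_\bt$ is eventually periodic, the cardinality and a choice of element satisfy linear recurrences, and the generating function is given by a matrix product.

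The extension is best possible. We find all counting functions that occur along a Pell equation, and all parameter sequences along which every counting function satisfies a linear recurrence. For the orbit of a vector under an integer matrix, we show that periodic behavior and decidability each hold exactly when the orbit lies on a curve.
\end{abstract}

\section{Introduction}

We determine how far the quasi-polynomial behavior of parametric Presburger arithmetic reaches beyond a single parameter. The answer involves linear recurrences.

\begin{definition}
A function $g:\N\to\Z$ is an \emph{eventual linear recurrence} (ELR) if there are $c_1,\dots,c_r\in\Z$ such that
\[g(n)=c_1g(n-1)+\dots+c_rg(n-r)\]
for all large $n$. It is an \emph{eventual quasi-polynomial} (EQP) if, for some $m$, it eventually agrees with a polynomial on each residue class modulo $m$. Here $0\in\N$.
\end{definition}

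\begin{example}
Every EQP is an ELR. The Fibonacci numbers $F_n$ and the function $2^{\lfloor n/2\rfloor}$ are ELRs that are not EQPs.
\end{example}

\begin{definition}
Let $\bt=(t_1,\dots,t_k)$. A \emph{$k$-parametric formula} is built from inequalities $\mathbf a(\bt)\cdot\x\le b(\bt)$, with coefficients in $\Z[\bt]$, by Boolean operations and quantifiers over integer variables. The parameters $t_i$ may not be quantified. A formula with $d$ free variables defines a \emph{$k$-parametric Presburger family} of sets $S_\bt\subseteq\Z^d$, for $\bt\in\Z^k$. A formula with $d=0$ is a \emph{sentence}.
\end{definition}

Bogart, Goodrick, and Woods \cite{BGW} proved that $|S_t|$ and related quantities are EQPs when $k=1$. Mansutti and Starchak \cite{MS} later found a quantifier elimination procedure for this case. For $k=2$ the known general results are negative. Bogart, Goodrick, Nguyen, and Woods \cite{BGNW} gave a fixed family for which $|S_\bt|$ cannot be computed in polynomial time unless $\mathsf P=\mathsf{NP}$. Glivick\'y and Pudl\'ak \cite{GP} showed that two suitable nonstandard scalars define multiplication on an infinite initial segment.

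We show that the dividing line is the \emph{dimension} of the set over which $\bt$ ranges. Section~\ref{sub:examples} gives examples, and Section~\ref{sub:statement} states the theorems.

\subsection{Examples}\label{sub:examples}

\begin{example}\label{ex:fib}
The points $(F_n,F_{n+1})$ lie on the curve $(t_2^2-t_1t_2-t_1^2)^2=1$. Given $a_1,\dots,a_r\in\Z[t_1,t_2]$, the natural numbers outside the semigroup generated by the $a_i(\bt)$ form a 2-parametric family. When this set is finite, its largest element is the \emph{Frobenius number} and its size is the \emph{genus}. These have been computed for special choices of generators, such as $F_n,F_{n+2},F_{n+j}$ \cite{MRR}.
\end{example}

The next two examples take place on the conic $t_1^2-2t_2^2=1$. Its nonnegative integer points $\bt(n)$ are given by $t_1(n)+t_2(n)\sqrt2=\eps^n$, where $\eps=3+2\sqrt2$.

\begin{example}\label{ex:gcd}
The number $\gcd(t_1-1,t_2)$ is definable, as the least positive integer of the form $(t_1-1)u+t_2v$. Since $t_1(2N)-1=4t_2(N)^2$ and $t_2(2N)=2t_1(N)t_2(N)$, at $n=2N>0$ it equals
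\[2t_2(N)=\sqrt{t_1(n)-1}.\]
This is not a polynomial in $\bt(n)$, but it is a Laurent polynomial in $\eps^{n/2}$.
\end{example}

\begin{example}\label{ex:hilbert}
Let $P_\bt=\{(u,v)\in\Z^2\setminus\{0\}: v\ge0,\ t_1v\le t_2u\}$, and let $S_\bt=P_\bt\setminus(P_\bt+P_\bt)$ be the Hilbert basis of this cone. Identify $(u,v)$ with $u+v\sqrt2$. For $n\ge1$,
\[S_{\bt(n)}=\{1,\ (2+\sqrt2),\ \eps,\ (2+\sqrt2)\eps,\ \eps^2,\ \dots,\ \eps^n\}.\]
Indeed, consecutive elements of this list form a basis of $\Z^2$, and each has norm at most $2$, while a sum of two totally positive integers has norm at least $4$. Thus $|S_{\bt(n)}|=2n+1$, which is logarithmic in $\bt$.

The convex hull of $S_{\bt(n)}$ has the $n+1$ vertices $\eps^i$. Multiplying a Laurent polynomial by a nonzero one cannot reduce the number of vertices of its Newton polygon. So however we write $\sum_{\x\in S_{\bt(n)}}\z^\x$ as a fraction, the numerator has at least $n+1$ terms.
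\end{example}

These examples show that counting functions on a curve need not be quasi-polynomial in $\bt$, and that generating functions need not have boundedly many terms. The following sequences will turn out to admit no general theory of this kind.

\begin{example}\label{ex:wild}
The sequences $(2^n,3^n)$, $(1,n,2^n)$, and the triples of consecutive Tribonacci numbers are orbits of integer matrices. None of them lies on a curve.
\end{example}

\subsection{Statement of results}\label{sub:statement}

Let $\bt:\N\to\Z^k$ be a sequence of parameters, and write $S_n$ for $S_{\bt(n)}$. We consider four properties of a family \emph{along} $\bt$, modeled on those of \cite{BGW,Woods}.

\begin{description}
\item[Property 1] The set $\{n:S_n\ne\emptyset\}$ is eventually periodic.
\item[Property 2] The set $\{n:S_n\text{ is finite}\}$ is eventually periodic, and on this set $|S_n|$ agrees with an ELR.
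\item[Property 3] Property 1 holds, and some $\x:\N\to\Z^d$ with ELR coordinates satisfies $\x(n)\in S_n$ whenever $S_n\neq\emptyset$.
\item[Property 4] (For $S_n\subseteq\N^d$.) There is an $m$ such that, for large $n$ in each residue class modulo $m$,
\[\sum_{\x\in S_n}\z^\x=\frac{\bu(n)\,T(1,n)\,T(2,n)\cdots T(\lfloor n/2\rfloor,n)\,\bv}{(1-\z^{\bb_1(n)})\cdots(1-\z^{\bb_s(n)})}.\]
The row vector $\bu(n)$, the square matrix $T(i,n)$, and the constant column vector $\bv$ have fixed size. Each entry of $\bu$ and $T$ is a fixed $\Q$-linear combination of monomials $\z^{\bq}$. The exponents $\bq$ and $\bb_j$ are integer vectors given by fixed exponential polynomials in $i$ and $n$, and the $\bb_j(n)$ are lexicographically positive.
\end{description}

In these terms, the one-parameter theorem reads as follows.

\begin{thm}[{\cite[Theorem 1.15]{BGW}}]\label{thm:BGW}
Along $t(n)=n$, every 1-parametric Presburger family has Properties 1, 2, and 3, with EQP in place of ELR. If $S_n\subseteq\N^d$, it has Property 4, with $T$ the $1\times1$ identity matrix and with exponents polynomial in $n$.
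\end{thm}

\begin{definition}
A \emph{branch} is a nonconstant sequence $\bt:\N\to\Z^k$ of one of two kinds. A \emph{polynomial branch} has coordinates in $\Q[n]$. A \emph{Pell branch} has the form
\[\bt(n)=\sum_{j=-J}^J\bc_j\eps^{jn},\]
where $\eps>1$ is a unit of norm $1$ in a real quadratic field $K$, each $\bc_j$ lies in $K^k$, and $\bc_{-j}$ is the Galois conjugate $\overline{\bc_j}$.
\end{definition}

By a \emph{curve} we mean any algebraic subset of $\C^k$ of dimension at most one. It may be reducible or singular. Our main theorem is the following.

\begin{thm}\label{thm:main}
The integer points of any curve are the union of a finite set and finitely many branches. Along any branch, every $k$-parametric Presburger family has Properties 1, 2, and 3. It also has Property 4 if $S_n\subseteq\N^d$.
\end{thm}

The first sentence is a standard consequence of Siegel's theorem, and for polynomial branches we use Theorem~\ref{thm:BGW}. The new content concerns Pell branches.

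\begin{cor}\label{cor:apps}
\begin{enumerate}
\item In Example~\ref{ex:fib}, suppose that the $a_i(F_n,F_{n+1})$ are positive and relatively prime for all $n$. Then the Frobenius number and the genus are ELRs.
\item For a fixed family and a fixed curve $C$, the value $|S_\bt|\in\N\cup\{\infty\}$ can be computed in polynomial time from $\bt\in C\cap\Z^k$.
\end{enumerate}
\end{cor}

\begin{proof}
The even and odd values of $n$ give two Pell branches, so (1) follows from Properties 2 and 3. For (2), we find the branch and the index $n$ of $\bt$ and then evaluate. On a polynomial branch, $n$ is found by binary search and we evaluate an EQP. On a Pell branch, $n$ is linear in the bit size of $\bt$ and we iterate a recurrence.
\end{proof}

Three further theorems show that Theorem~\ref{thm:main} cannot be improved. Call $g$ a \emph{walk function} if, for large $n$, it counts the walks of length $n$ from one set of vertices to another in a fixed finite directed multigraph. Up to finitely many terms, these are the $\N$-rational sequences.

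\begin{thm}\label{thm:walks}
Along a Pell branch, the ELR in Property 2 can be taken to be a walk function. Conversely, let $D>0$ be a nonsquare and let $\bt(n)$ list the nonnegative solutions of $t_1^2-Dt_2^2=1$ in increasing order. Then every walk function equals $|S_n|$, for large $n$, for some 2-parametric Presburger family.
\end{thm}

\begin{thm}\label{thm:seq}
For an arbitrary sequence $\bt:\N\to\Z^k$, the following are equivalent.
\begin{enumerate}
\item Every $k$-parametric Presburger family has Property 2 along $\bt$.
\item Every $k$-parametric Presburger family has Property 3 along $\bt$.
\item The coordinates of $\bt$ are ELRs, its values lie on a curve, and the sign of $f(\bt(n))$ is eventually periodic for each $f\in\Z[\bt]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:orbit}
Let $\bt(n)=A^n\bt(0)$, where $A\in\Z^{k\times k}$ and $\bt(0)\in\Z^k$. The following are equivalent.
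\begin{enumerate}
\item This orbit lies on a curve.
\item Every $k$-parametric Presburger family has Property 1 along $\bt$.
\item Every $k$-parametric Presburger family has Properties 1, 2, and 3 along $\bt$.
\item There is an algorithm that decides whether a given $k$-parametric sentence is true at some point of the orbit.
\end{enumerate}
\end{thm}

So the problem in (4) is decidable for $(F_n,F_{n+1})$ and undecidable for each sequence in Example~\ref{ex:wild}.

Our methods have several precedents. Deciding arithmetic with automata goes back to B\"uchi \cite{Buchi}, and the automaton for a Pisot base that we use is standard \cite{Frougny}. Frougny and Sakarovitch \cite{FS} folded expansions in a quadratic base once, at the radix point; we fold them repeatedly. Hieronymi \cite{Hier} used automata to decide $(\R,<,+,\Z,\alpha\Z)$ for a fixed quadratic $\alpha$, whereas our scalars vary with $n$. Kaszycki, Mansutti, and Starchak \cite{KMS} treat automata whose base is a parameter, whereas our base is fixed and the parameter determines the length of the input. Our undecidability proof adapts a coding idea of Hieronymi and Tychonievich \cite{HT}. The undecidability results of \cite{HS,KNO} concern formulas that can quantify over the terms of a recurrence, while our formulas see only one point $\bt(n)$ at a time.

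Section~\ref{sec:outline} sketches the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:prelim} contains preliminaries. We prove Properties 1, 2, and 3 in Section~\ref{sec:proof} and Property 4 in Section~\ref{sec:gf}. Section~\ref{sec:converse} proves the other three theorems.

\section{Outline of Proof}\label{sec:outline}

The proof in \cite{BGW} writes each variable with boundedly many digits in base $t$. On a Pell branch this is not available: Example~\ref{ex:hilbert} shows that a formula can see about $n$ different scales. We use the fixed base $\eps$ instead, and let the number of digits grow with $n$.

\medskip\noindent\textbf{Step 1:} Siegel's theorem splits the integer points of the curve into branches. Theorem~\ref{thm:BGW} disposes of the polynomial ones, so we fix a Pell branch.

\medskip\noindent\textbf{Step 2:} We bound all variables by polynomials in $\bt$. Every integer we need then has $O(n)$ digits.

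\medskip\noindent\textbf{Step 3:} We expand integers in terms of the numbers
\[W_m=\frac{\eps^m+\eps^{1-m}}{\eps+1},\qquad\text{which satisfy}\quad (\eps^n+\eps^{-n})W_m=W_{m+n}+W_{m-n}.\]
Because $W_{1-m}=W_m$, multiplication by a parameter both shifts and reflects the digits. We therefore fold the digit string back and forth into rows of length $N=\lfloor n/2\rfloor$. Digits that interact now lie in the same column or in nearby columns.

\begin{example}
For $\eps=(3+\sqrt5)/2$ we have $W_m=F_{2m-1}$. When $n=6$, the positions are arranged as
\[\begin{matrix}W_1&W_2&W_3\\ W_6&W_5&W_4\\ W_7&W_8&W_9\end{matrix}\]
Multiplying $W_2=2$ by $\eps^6+\eps^{-6}=322$ gives $644=W_8+W_5$, which stays in the second column.
\end{example}

The length of the rows explains the exponent $n/2$ in Example~\ref{ex:gcd}.

\medskip\noindent\textbf{Step 4:} We read the array one column at a time. A linear inequality can be tested by a bounded number of sweeps, and hence by a finite automaton. Closure properties of regular languages then handle the connectives and quantifiers.

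\medskip\noindent\textbf{Step 5:} The lengths of the accepted words give Property 1, their number gives Property 2, and pumping gives Property 3. For Property 4 we first clear a denominator, to reach a finite set, and then attach monomials to the transitions.

\subsection{Summary of the outline}

The proof passes through the following objects:
\[\text{curve}\xrightarrow{1}\text{Pell branch}\xrightarrow{2}\text{bounded formula}\xrightarrow{3}\text{set of words}\xrightarrow{4}\text{automaton}\xrightarrow{5}\text{Properties}.\]
For each parity of $n$, a single automaton serves all large $n$. The parameter enters only through the length of its input.

\section{Linear recurrences and bounded quantifiers}\label{sec:prelim}

We write $|\x|$ for the maximum norm of a vector, and $\{\xi\}$ and $\|\xi\|$ for the fractional part of a real number and its distance to $\Z$. Coefficients in $\Q[\bt]$ are allowed in formulas, since we can clear denominators.

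\subsection{Linear recurrences}

We use these standard facts \cite{EPSW}. An integer sequence is an ELR exactly when it eventually equals an exponential polynomial $\sum_\lambda p_\lambda(n)\lambda^n$. The nonzero $\lambda$ that occur, its \emph{roots}, then form a Galois-stable set of algebraic integers. ELRs are closed under sums, products, restriction to arithmetic progressions, interlacing, and finite changes. An ELR is eventually periodic modulo any positive integer, so a bounded ELR is eventually periodic. Properties 1, 2, and 3 hold along $\bt$ if and only if they hold along $m$ subsequences $\bt(mn+r)$ that cover all large indices.

For a torsion-free subgroup $\Gamma\subseteq\Qb^\times$ of finite rank $\rho$, assumed finitely generated, let $\cE(\Gamma)$ be the ring of exponential polynomials over $\Qb$ with roots in $\Gamma$. It is isomorphic to $\Qb[X_0,X_1^{\pm1},\dots,X_\rho^{\pm1}]$. By the Skolem--Mahler--Lech theorem, a nonzero element of $\cE(\Gamma)$ has finitely many zeros in $\N$. Any finitely many ELRs lie in some $\cE(\Gamma)$ after a substitution $n\mapsto mn+r$, for a suitable $m$ and all large $r$.

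\subsection{Bounded quantifiers}

Fix a Pell branch, and let $R$ be the ring of sequences $f(\bt(n))$ with $f\in\Z[\bt]$. Each element of $R$ is a Laurent polynomial in $\eps^n$. So $R$ is an integral domain, ordered by eventual sign, and each of its elements is $O(\eps^{Ln})$ for some $L$.

Polynomial bounds on quantifiers are known \cite{Goodrick,BGNW}. We give a short proof in the style of \cite{FR}, because Section~\ref{sec:gf} needs the extra information it provides.

\begin{definition}
For integers $p,p'$, write $p\approx_Bp'$ if they are equal, or both exceed $B$, or both are less than $-B$. A \emph{gauge} $(\cL,M,B)$ consists of a finite set $\cL$ of homogeneous linear forms over $R$ and positive elements $M,B\in R$. For a given $n$, write $\x\sim\x'$ if $\x\equiv\x'\pmod M$ and $\ell(\x)\approx_B\ell(\x')$ for every $\ell\in\cL$. The gauge \emph{fits} a formula $\varphi$ if, for all large $n$, the relation $\x\sim\x'$ implies $\varphi(\x)\Leftrightarrow\varphi(\x')$.
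\end{definition}

A gauge continues to fit if we add forms, replace $M$ by a multiple, or increase $B$.

\begin{lem}\label{lem:gauge}
\begin{enumerate}
\item Some gauge fits each formula.
\item For each formula $\psi(\x,y)$ there is a $G\in R$ such that, for large $n$ and all $\x$, if $\psi(\x,y)$ has a solution $y$ then it has one with $|y|\le G\cdot(1+|\x|)$.
\end{enumerate}
\end{lem}

\begin{proof}
The gauge $(\{\ell\},1,1+b^2)$ fits $\ell(\x)\le b$, and a Boolean combination is fitted by a common refinement. It remains to show that if $(\cL,M,B)$ fits $\psi(\x,y)$, then (2) holds for $\psi$ and some gauge fits $\exists y\,\psi$.

Add the form $y$ to $\cL$. After rescaling forms and increasing $B$, the forms that involve $y$ are $ay-p_j(\x)$, with a common coefficient $a>0$. Call $y$ \emph{tight} if $|ay-p_i(\x)|\le B+aM$ for some $i$. If $y$ is not tight, moving it by $M$ toward the nearest $p_i(\x)/a$ does not change the $\sim$-class of $(\x,y)$. So every solution can be moved to a tight one, which proves (2).

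For $\exists y\,\psi$, take the forms of $\cL$ that do not involve $y$ and all differences $p_i-p_j$, with modulus $aM$ and bound $2B+aM$. Let $\x\sim\x'$ in this gauge, and suppose that $\psi(\x,y)$ holds with $|ay-p_i(\x)|\le B+aM$. Put $y'=y+(p_i(\x')-p_i(\x))/a$, an integer congruent to $y$ modulo $M$. Then
\begin{align*}
ay-p_j(\x)&=(ay-p_i(\x))+(p_i-p_j)(\x),\\
ay'-p_j(\x')&=(ay-p_i(\x))+(p_i-p_j)(\x').
\end{align*}
The last terms are related by $\approx_{2B+aM}$, so the left sides are related by $\approx_B$. Hence $\psi(\x',y')$ holds.
\end{proof}

A formula is \emph{bounded} if it is built from inequalities using Boolean operations and quantifiers of the form $\exists y\,(|y|\le H\wedge\cdots)$, with $H\in R$.

\section{From curves to automata}\label{sec:proof}

We now carry out the five steps.

\subsection{Step 1}

Siegel's theorem \cite[Chapter 7]{Serre} says that an irreducible affine curve with infinitely many integer points has genus zero, and that its normalization has at most two points at infinity.

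\begin{lem}\label{lem:siegel}
An irreducible curve $C\subseteq\C^k$ with infinitely many integer points has a birational parametrization $\bp$ of one of two kinds.
\begin{enumerate}
\item $\bp\in\Q[s]^k$, and $s\in\Z$ at all but finitely many integer points.
\item $\bp=\sum_j\bc_jz^j\in K[z^{\pm1}]^k$, where $K$ is real quadratic and $\bc_{-j}=\overline{\bc_j}$. At all but finitely many integer points, $z$ lies in one of finitely many cosets $z_0\eps^\Z$. Here $z_0\in K$ has norm $1$, and $\eps>1$ is a unit of norm $1$.
\end{enumerate}
The function $s$, or the functions $z^{\pm1}$, are integral over the coordinate ring of $C$.
\end{lem}

\begin{proof}
Rational points are dense in $C$, so $C$ is defined over $\Q$ and its smooth projective model is $\mathbb P^1_\Q$. The points at infinity form a Galois-stable set of size one or two.

If there is one, place it at $s=\infty$. The normalization has coordinate ring $\Q[s]$. As $s$ is integral over $\Q[\bt]$, its values at nonsingular integer points have bounded denominators, and we rescale $s$.

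If there are two, they are defined over a field $K$ of degree at most two, and the normalization has coordinate ring $K[z^{\pm1}]$ over $K$. By integrality, there is a positive integer $q$ such that $qz$ and $q/z$ are algebraic integers at all nonsingular integer points. The ideal $(qz)$ divides $(q^2)$, so $z$ lies in finitely many cosets of the unit group of $K$. This group must be infinite, so $K$ is real quadratic and the points at infinity are conjugate, say $s=\theta$ and $s=\bar\theta$. Take $z=(s-\theta)/(s-\bar\theta)$. Conjugation exchanges $z$ and $1/z$, so $\bc_{-j}=\overline{\bc_j}$ and rational points give values of norm $1$. Finally, the positive units of norm $1$ form a cyclic subgroup $\eps^\Z$ of finite index.
\end{proof}

In case (1), whether $\bp(s)\in\Z^k$ depends only on $s\in\Z$ modulo some $m$. In case (2), the point $\bp(z_0\eps^n)$ is rational for all $n\in\Z$, and whether it is integral depends only on $n$ modulo some $m$. Each admissible residue class gives two branches, one in each direction. Applying this to the components of a curve proves the first assertion of Theorem~\ref{thm:main}.

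Substituting a polynomial branch into a formula gives a 1-parametric formula, to which Theorem~\ref{thm:BGW} applies. From now on we fix a Pell branch.

\subsection{Step 2}

\begin{lem}\label{lem:box}
For each family there is an $H\in R$ such that $S'_n=S_n\cap[-H,H]^d$ has the following properties for large $n$. It is nonempty if $S_n$ is nonempty, it equals $S_n$ if $S_n$ is finite, and it is defined by a fixed bounded formula.
\end{lem}

\begin{proof}
Let $\varphi$ define the family. Lemma~\ref{lem:gauge}(2), applied to $\exists\x\,(\varphi(\x)\wedge|\x|\le y)$ and to $\forall\x\,(\varphi(\x)\to|\x|\le y)$, provides $H$. Once the free variables are bounded by $H$, the same lemma bounds the quantifiers one at a time, from the outermost inward.
\end{proof}

\subsection{Step 3}

Let $\tau=\eps+\eps^{-1}$. This is an integer at least $3$, and $\eps>2$. The numbers $W_m=(\eps^m+\eps^{1-m})/(\eps+1)$ satisfy
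\[W_0=W_1=1,\qquad W_{m+1}=\tau W_m-W_{m-1},\qquad W_{1-m}=W_m.\]
So they are positive integers, and $W_{m+1}\le\tau W_m$.

Fix $L\ge1$. Let $\Sigma$ be the alphabet whose letters are the vectors $\sigma=(\sigma_j)_{-L\le j\le L}$ of integers with $|\sigma_j|\le\tau$. The \emph{value} of a word $w=w_1\cdots w_N$ is
\begin{equation}\label{eq:val}
\val(w)=\sum_{i=1}^N\sum_{j=-L}^Lw_{i,j}W_{2jN+i}.
\end{equation}
A word over $\Sigma^d$ has a value in $\Z^d$, computed coordinatewise.

\begin{lem}\label{lem:code}
For $N\ge1$, every integer $x$ with $|x|\le\eps^{2LN}$ is the value of a word of length $N$.
\end{lem}

\begin{proof}
For $j<0$, replace the index $2jN+i$ by $1-2jN-i$. The indices in \eqref{eq:val} then run once through $1,\dots,(2L+1)N$. We have $|x|<W_{(2L+1)N+1}$, so the greedy algorithm expands $|x|$ in these terms with digits between $0$ and $\tau$. Negate the digits if $x<0$.
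\end{proof}

\subsection{Step 4}

For $r\in\{0,1\}$ and a formula $\varphi$ in $d$ free variables, let $\Lambda_r(\varphi)$ be the set of words $w$ over $\Sigma^d$, of any length $N\ge1$, such that $\varphi$ holds at $\x=\val(w)$ and $\bt=\bt(2N+r)$.

\begin{prop}\label{prop:regular}
If $\varphi$ is bounded and $L$ is large enough, then $\Lambda_r(\varphi)$ is a regular language.
\end{prop}

\begin{proof}
First consider a homogeneous inequality $\sum_hc_hx_h\le0$, with $c_h\in R$. Reindexing $j$ in half of the terms of \eqref{eq:val} gives
\[(\eps+1)\val(w)=\sum_{i,j}\big(w_{i,j}\,\eps^{2jN+i}+w_{i,-j}\,\eps^{2jN+1-i}\big).\]
Each $c_h(2N+r)$ is a Laurent polynomial over $K$ in $\eps^{2N}$, and multiplying by a power of $\eps^{2N}$ changes only $j$. Therefore
\begin{equation}\label{eq:sweep}
(\eps+1)\sum_hc_hx_h=\sum_{j=-J}^J\sum_{i=1}^N\big(e_j(w_i)\,\eps^{2jN+i}+e'_j(w_i)\,\eps^{2jN+1-i}\big),
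\end{equation}
where $J$ and the functions $e_j,e'_j:\Sigma^d\to K$ do not depend on $N$. After multiplying by a positive integer, we may assume that these functions take values in $\Z[\eps]$. Let $B$ bound the absolute values of these values and of their conjugates.

The exponents in \eqref{eq:sweep} are consecutive integers, each occurring once. To list them in decreasing order, take $j=J,\dots,-J$. For each $j$, sweep the word backward using $e_j$ and then forward using $e_j'$. The sign of \eqref{eq:sweep} is the sign of the result of Horner's rule, which starts from $\xi=0$ and applies $\xi\mapsto\eps\xi+e$ for each successive coefficient $e$.

Since $\bar\eps=1/\eps<1/2$, we always have $|\bar\xi|\le2B$. Since $\eps>2$, once $\xi>B$ it stays above $B$, and once $\xi<-B$ it stays below $-B$. So the sign can be tracked in the set
\[Q=\{\xi\in\Z[\eps]:|\xi|\le B,\ |\bar\xi|\le2B\}\cup\{\pm\infty\}.\]
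This set is finite, because $\xi\mapsto(\xi,\bar\xi)$ embeds $\Z[\eps]$ as a lattice in $\R^2$. Each of the $4J+2$ sweeps induces a map $Q\to Q$, and these maps determine the sign. Appending a letter to $w$ composes each of them, on one side or the other, with a map that depends only on that letter. An automaton whose states are $(4J+2)$-tuples of maps $Q\to Q$ therefore recognizes the inequality.

To allow a constant term, add a variable whose word has $w_{1,0}=1$ and all other digits zero. This is a regular condition, and the word has value $1$. Then project that variable away.

Boolean operations preserve regularity. Take $L$ so large that every quantifier bound $H$ in $\varphi$ satisfies $|H(2N+r)|\le\eps^{2LN}$ for large $N$. By Lemma~\ref{lem:code}, the language of $\exists y\,(|y|\le H\wedge\psi)$ differs from the projection of $\Lambda_r(|y|\le H\wedge\psi)$ in only finitely many words. Projection and finite changes preserve regularity, so the result follows by induction.
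\end{proof}

\begin{cor}\label{cor:bij}
For each family and each $r\in\{0,1\}$, there are an $L$ and a regular language $\Lambda_r$ such that, for large $N$, the map $\val$ is a bijection from the words of length $N$ in $\Lambda_r$ to $S'_{2N+r}$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:regular} to the formula from Lemma~\ref{lem:box}, with $L$ large enough that every point of $S'_{2N+r}$ is a value. Then keep only the lexicographically first word with each length and value. This preserves regularity, since both equality of values and lexicographic order are regular relations on pairs of words of equal length.
\end{proof}

\subsection{Step 5}

\begin{prop}\label{prop:123}
Along a Pell branch, every family has Properties 1, 2, and 3. The ELR in Property 2 can be taken to be a walk function.
\end{prop}

\begin{proof}
Take a deterministic automaton for $\Lambda_r$, with $q$ states, and put $m=q!$. Any accepted word of length at least $q$ traverses a cycle whose length divides $m$. Consider a residue class modulo $m$ that contains the length of such a word. By repeating the cycle, we find that every large $N$ in the class is the length of an accepted word $w'w^lw''$, where $w',w,w''$ are fixed and $w$ has length $m$. This proves Property 1.

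In \eqref{eq:val}, the letters of $w'$ have constant $i$, those of $w''$ have constant $N-i$, and those of $w^l$ contribute geometric series with ratios $\eps^{\pm m}$. So $\val(w'w^lw'')$ is a fixed Laurent polynomial in $\eps^N$ with coefficients in $K^d$. Interlacing these sequences over the residue classes, and correcting finitely many terms, proves Property 3.

The set of $n$ with $S_n$ finite is eventually periodic, by Property 1 for the sentence $\exists y\,\forall\x\,(\x\in S_\bt\to|\x|\le y)$. For large $n=2N+r$, the number $|S'_n|$ counts the accepting walks of length $N$ in the automaton for $\Lambda_r$. Subdivide every edge, add one initial edge if $r=1$, and take the disjoint union of the two graphs. This shows that $|S_n'|$ is a walk function, and hence an ELR. Property 2 follows from Lemma~\ref{lem:box}.
\end{proof}

\begin{remark}\label{rem:effective}
For a given Pell branch, the automata and all thresholds on $n$ can be computed from the formula. For each of the finitely many smaller $n$, a sentence becomes an ordinary Presburger sentence. So the set of $n$ at which a sentence holds can be computed.
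\end{remark}

\section{Generating Functions}\label{sec:gf}

We keep the Pell branch fixed and assume that $S_n\subseteq\N^d$. The automaton describes only a finite part of $S_n$, so we first clear a denominator. The use of difference operators along the lines of a hyperplane arrangement is familiar from \cite{DM}.

\begin{lem}\label{lem:denominator}
There are lexicographically positive $\bb_1,\dots,\bb_s\in R^d$ such that, for large $n$, the series $\prod_j(1-\z^{\bb_j})\sum_{\x\in S_n}\z^\x$ has finitely many terms.
\end{lem}

\begin{proof}
Take a gauge $(\cL,M,B)$ that fits the defining formula and contains the coordinate forms. For each set of $d-1$ forms of $\cL$ that are linearly independent over $R$, choose a lexicographically positive vector in $MR^d$ on which they vanish. These are the $\bb_j$. For large $n$, a set of forms is independent at $n$ exactly when it is independent over $R$.

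Let $\chi$ be the indicator function of $S_n$, and write $\bb_I=\sum_{j\in I}\bb_j$. The coefficient of $\z^\x$ in the product is
\begin{equation}\label{eq:omega}
\omega(\x)=\sum_{I\subseteq\{1,\dots,s\}}(-1)^{|I|}\chi(\x-\bb_I).
\end{equation}
Call $\ell\in\cL$ \emph{small at} $\x$ if $|\ell(\x)|\le B+\sum_j|\ell(\bb_j)|$. For a given $n$, only finitely many $\x$ have $d$ independent small forms. For any other $\x$, some $\bb_j$ is annihilated by all the small forms. Then $\x-\bb_I\sim\x-\bb_I-\bb_j$ whenever $j\notin I$: these points are congruent modulo $M$, the small forms agree on them, and each other form stays beyond $B$ on one side. So the terms of \eqref{eq:omega} cancel in pairs.
\end{proof}

\begin{prop}
Along a Pell branch, Property 4 holds with $m=2$.
\end{prop}

\begin{proof}
By \eqref{eq:omega}, for each nonzero integer $c$ with $|c|\le2^s$, the set $\{\x:\omega(\x)=c\}$ is a parametric Presburger family. It is finite for large $n$, by Lemma~\ref{lem:denominator}. Fix $r$, write $n=2N+r$, and take a deterministic automaton for the language that Corollary~\ref{cor:bij} attaches to this family. Let $T_c(i,n)$ be the matrix whose $(p,p')$ entry is
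\[\sum_{\sigma:\,p\to p'}\z^{\bq_\sigma(i,n)},\qquad\bq_\sigma(i,n)=\sum_{j=-L}^LW_{j(n-r)+i}\,\sigma_j,\]
where $\sigma$ runs over the letters leading from state $p$ to state $p'$, and $\sigma_j\in\Z^d$. By \eqref{eq:val}, the generating function of the family is $\bu_cT_c(1,n)\cdots T_c(N,n)\bv_c$. Here $\bu_c$ and $\bv_c$ are the indicator vectors of the initial state and of the accepting states. Take $T$ to be the block diagonal sum of the $T_c$, and concatenate the vectors $c\,\bu_c$ and the vectors $\bv_c$. The resulting product is $\sum_\x\omega(\x)\z^\x$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Converse Results}\label{sec:converse}

\subsection{Counting functions}

\begin{proof}[Proof of Theorem~\ref{thm:walks}]
The first assertion is in Proposition~\ref{prop:123}. For the second, write $t_1(n)+t_2(n)\sqrt D=\eps^n$. Label the edges of the given graph $1,\dots,B$, and fix a power $\eta$ of $\eps$ with $\eta>16B^2$. We represent $\xi=a+b\eta\in\Z[\eta]$ by the pair $(a,b)$. Addition, conjugation, and multiplication by $\eta$ are linear maps, and the coordinates of $\eta^n$ are polynomials in $\bt(n)$. Restrict all variables to a box $|a|,|b|\le c(\eta^n+\eta^{-n})$, where the constant $c$ is so large that the box contains every $\xi$ with $|\xi|,|\bar\xi|\le2B\eta^n$.

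\emph{The order is definable.} The expression
\[\frac{\eta^{2n}\xi-\eta^{-2n}\bar\xi}{\eta-\eta^{-1}}\]
is a linear form in $(a,b)$ whose coefficients are polynomials in $\bt(n)$. Nonzero elements satisfy $|\xi\bar\xi|\ge1$, so it has the sign of $\xi$ whenever $|\bar\xi|<\eta^{2n}$. For large $n$ this covers any fixed linear combination of elements of the box and their conjugates.

\emph{The powers of $\eta$ are definable.} The cones spanned by the bases $\{\eta^i,\eta^{i+1}\}$, for $i\in\Z$, cover the totally positive elements. Also, an element of norm $1$ is not a sum of two totally positive elements. So $1,\eta,\dots,\eta^n$ are exactly the $u$ with $1\le u\le\eta^n$ and $0<\bar u\le1$ that are not such a sum.

\emph{Digits are definable.} For $u=\eta^i$ with $0\le i\le n$, call $y$ an \emph{$i$-th truncation} of $\xi$ if
\[|\eta y|\le2Bu\quad\text{and}\quad|\bar\xi-\bar y|\le2B\bar u.\]
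The difference of two $i$-th truncations has norm at most $16B^2/\eta<1$ in absolute value, so there is at most one. If $\xi=\sum_{j<n}e_j\eta^j$ with $1\le e_j\le B$, then $\sum_{j<i}e_j\eta^j$ is its $i$-th truncation.

Let $S_n$ be the set of $\xi$ whose truncations $y_0,\dots,y_n$ all exist and satisfy $y_0=0$, $y_n=\xi$, and $y_{i+1}-y_i=e_i\eta^i$, where $e_0,\dots,e_{n-1}$ is one of the walks to be counted. The conditions on the $e_i$ involve only the first edge, the last edge, and consecutive pairs. So they can be expressed by quantifying over $u$. For large $n$, the map sending a walk to $\sum e_j\eta^j$ is a bijection onto $S_n$.
\end{proof}

\subsection{Arbitrary sequences}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Assume (3). Passing to subsequences, we may suppose that the coordinates of $\bt$ lie in some $\cE(\Gamma)$ and that $\bt$ is nonconstant. The Zariski closure of its values is then an irreducible curve $C$, whose coordinate ring embeds in $\cE(\Gamma)$, and $\bt$ takes each value only finitely often. Apply Lemma~\ref{lem:siegel}. Since $\cE(\Gamma)$ is integrally closed, the function $s$, or each of $z^{\pm1}$, becomes an element of $\cE(\Gamma)$.

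In the first case, $\bt(n)=\bp(s(n))$, where $s(n)$ is eventually an integer ELR and $|s(n)|\to\infty$. Since $s$ is a rational function of $\bt$, its sign is eventually periodic. Passing to subsequences again, and replacing $s$ by $-s$ if needed, we have $s(n)\to+\infty$. Now $s(n)$ is eventually periodic modulo every integer, so an EQP evaluated at $s(n)$ is an ELR. Theorem~\ref{thm:BGW} gives (1) and (2).

In the second case, $z(n)$ is a unit of $\cE(\Gamma)$, so $z(n)=c\lambda^n$ with $1\ne\lambda\in\Gamma$. Two of its values lie in the same coset of $\eps^\Z$, so $\lambda^m=\eps^l$ for some $m\ge1$ and $l\ne0$. For large $r$, the subsequence $\bt(mn+r)$ is then a Pell branch, and Theorem~\ref{thm:main} gives (1) and (2).

Conversely, assume (1) or (2). Then every definable function $x:\Z^k\to\Z$ is an ELR along $\bt$. Under (1), this follows by counting the intervals $[1,x]$ and $[1,-x]$. In particular the $t_i(n)$ are ELRs, and the sign of each $f(\bt(n))$ is a bounded ELR, hence eventually periodic.

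Suppose that the values do not lie on a curve. After passing to a subsequence, two coordinates $t_1,t_2$ are algebraically independent elements of some $\cE(\Gamma)$. Consider the following derivations of $\cE(\Gamma)$: the one that differentiates the coefficients $p_\lambda$, and, for each homomorphism $\chi:\Gamma\to\Q$, the one that multiplies $p_\lambda(n)\lambda^n$ by $\chi(\lambda)$. By the Jacobian criterion, two of them, $\partial$ and $\partial'$, satisfy
\[J:=\partial t_1\,\partial't_2-\partial t_2\,\partial't_1\ne0.\]
They commute with shifting $n$, so we may assume that $J(0)\ne0$.

Put $f=t_1-t_1(0)$ and $g=t_2-t_2(0)$. Where $f\neq0$, we define five functions of the parameters. Let $h$ be the least positive integer of the form $af+bg$, and let $(a,b)$ be the representation with least $b\ge0$. Let $(u,v)$ be the solution of $fv=gu$ in which $u$ has the sign of $f$ and $|u|$ is least. Where $f=0$, set all five to zero. These functions are definable, so they are ELRs along $\bt$, and for large $n$
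\begin{equation}\label{eq:bezout}
h=af+bg,\qquad f=uh,\qquad g=vh.
\end{equation}
Substitute $mn$ for $n$, with $m$ chosen so that all five eventually agree with elements of $\cE(\Gamma')$, for some torsion-free $\Gamma'\supseteq\Gamma^m$. Then \eqref{eq:bezout} holds in $\cE(\Gamma')$. The derivations extend to this ring: the first is rescaled by $1/m$, and the homomorphism $\lambda^m\mapsto\chi(\lambda)$ extends to $\Gamma'$.

Now evaluate at $n=0$. There $f=g=0$, so $h=0$. Hence $(\partial f,\partial g)=(u,v)\,\partial h$ and $(\partial'f,\partial'g)=(u,v)\,\partial'h$ at $0$. This gives $J(0)=0$, a contradiction.
\end{proof}

\subsection{Coding finite sets}

For real numbers $\alpha,\beta$ and an integer $H\ge1$, put
\[\Delta(H)=\min\big\{\|h_1\alpha+h_2\beta\|:\ (h_1,h_2)\in\Z^2,\ 0<\max(|h_1|,|h_2|)\le H\big\}.\]
We need a quantitative form of Kronecker's theorem.

\begin{lem}\label{lem:kron}
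Let $H\ge2$ and $M=H^3$, and suppose that $\Delta(M)>0$. For any $u,v\in\R$, some integer $x$ with $1\le x\le X:=\lceil(2M+1)^2/\Delta(M)\rceil$ satisfies $\|x\alpha-u\|<1/H$ and $\|x\beta-v\|<1/H$.
\end{lem}

\begin{proof}
The trigonometric polynomial $\Phi(u,v)=\cos^{2M}(\pi u)\cos^{2M}(\pi v)$ has frequencies of size at most $M$. Its coefficients are nonnegative with sum $1$, and its constant term is at least $(2M+1)^{-2}$. Summing geometric series, the mean of $\Phi(x\alpha-u,x\beta-v)$ over $1\le x\le X$ is at least
\[(2M+1)^{-2}-\frac1{2X\Delta(M)}\ge\tfrac12(2M+1)^{-2}.\]
If either argument is at distance at least $1/H$ from $\Z$, then $\Phi\le e^{-\pi^2H}$, which is smaller than this.
\end{proof}

Now let $\alpha,\beta\in\Q(\bt)$. Let $\alpha_n,\beta_n,\Delta_n$ be the values at $\bt(n)$, as $n$ runs through an infinite set on which they are defined. We use the word \emph{moderate} in one of two senses, meaning either ``bounded'' or ``at most $e^{o(n)}$''. Call the pair $(\alpha,\beta)$ \emph{independent} if, in one of these senses, $1/\Delta_n(H_n)$ is eventually finite and moderate for every moderate sequence of positive integers $H_n$. For example, the pair is independent if $(\alpha_n,\beta_n)$ converges modulo $1$ to a point whose coordinates, together with $1$, are linearly independent over $\Q$.

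\begin{prop}\label{prop:coding}
Suppose that a set $T\subseteq\Z^k$ contains a sequence that has an independent pair. Then it is undecidable whether a given sentence is true at some point of $T$.
\end{prop}

\begin{proof}
Comparisons between numbers $\{x\alpha\}$, between numbers $\|x\alpha\|$, and between numbers $\|x\beta\|$ are definable. Let $\near_\alpha(y,X)$ be the least $x\in[1,X]$ that minimizes $\|(x-y)\alpha\|$, and define $\near_\beta$ likewise. Put
\begin{align*}
\Rec(y)&=\big\{X\ge1:\ \{(y-X)\alpha\}<\{(y-X')\alpha\}\text{ whenever }0\le X'<X\big\},\\
F(y,y',E)&=\big\{\near_\beta(\near_\alpha(y',X),E):\ X\in\Rec(y)\big\}\subseteq[1,E].
\end{align*}
Take $F$ to be empty where $\alpha$ or $\beta$ is undefined. Membership in $F$ is definable. We claim that any set of integers $\{e_1,\dots,e_s\}\subseteq[1,E]$ equals $F(y,y',E)$ for some $y,y'$, once $n$ is large.

Start with $x_0=X_0=0$ and $\theta_0=1/4$. For $i=1,\dots,s$, choose $x_i\ge1$ with
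\[\|(x_i-x_{i-1})\alpha\|<\theta_{i-1}\quad\text{and}\quad\|(x_i-e_i)\beta\|<\Delta(E)/2.\]
Let $q_i$ be the least positive integer with $0<\{q_i\alpha\}<\min(\theta_{i-1},\Delta(x_i))$, and put
\[X_i=X_{i-1}+q_i,\qquad\theta_i=\tfrac14\min(\theta_{i-1},\Delta(X_i)).\]
By Lemma~\ref{lem:kron} and induction, these choices can be made for large $n$, with $x_i$, $X_i$, and $1/\theta_i$ all moderate. We have $x_i<q_i\le X_i$. Also, $\sum_{j\ge i}\theta_j$ is at most $1/3$ for $i=0$, and at most $\Delta(X_i)/3$ for $i\ge1$.

Take $y'=x_s$. Then $\|(y'-x_i)\alpha\|\le\Delta(X_i)/3$, so $\near_\alpha(y',X_i)=x_i$. Also $\near_\beta(x_i,E)=e_i$. It remains to show that $y=X_s$ satisfies $\Rec(y)=\{X_1,\dots,X_s\}$.

The numbers $\rho_i=\{(y-X_i)\alpha\}=\sum_{j>i}\{q_j\alpha\}$ decrease strictly to $\rho_s=0$, and $\rho_i<\Delta(X_i)$ for $i\ge1$. So it suffices to show that $\{(y-X)\alpha\}>\rho_i$ whenever $i<s$, $0\le X<X_{i+1}$, and $X\ne X_i$. If this fails, then $\{(X-X_i)\alpha\}\le\rho_i$. For $X<X_i$, this contradicts $\rho_i<\Delta(X_i)$. For $X>X_i$, put $q=X-X_i<q_{i+1}$. Since $\Delta(X_{i+1})>0$, we have $\{q\alpha\}\neq0$, and the minimality of $q_{i+1}$ gives
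\[0<\{q\alpha\}-\{q_{i+1}\alpha\}\le\rho_{i+1}<\Delta(X_{i+1}).\]
This is impossible, since $0<q_{i+1}-q\le X_{i+1}$. The claim follows.

Let $\mathrm{Sq}(u,v)$ say that either $u=v=0$ or some $F(y,y',E)$ has the following properties. Its two least elements are $1$ and $4$; any three consecutive elements have second difference $2$; and $v$ and $v+2u+1$ are consecutive elements. At every parameter value, $\mathrm{Sq}(u,v)$ implies $v=u^2$. By the claim, any finitely many pairs $(u,u^2)$ with $u\in\N$ satisfy $\mathrm{Sq}$ at a common point of $T$.

A Diophantine equation over $\N$ can be rewritten as a system of linear equations and equations $v=u^2$. Replace the latter by $\mathrm{Sq}$ and quantify existentially. The resulting sentence holds somewhere on $T$ exactly when the equation has a solution, and that is undecidable \cite{Mat}.
\end{proof}

\subsection{Orbits}

We use the following special case of a theorem of Kulkarni, Mavraki, and Nguyen, which rests on the Subspace Theorem.

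\begin{thm}[{\cite[Theorem 1.4]{KMN}}]\label{thm:KMN}
Let $\mu_1,\dots,\mu_l$ be algebraic numbers of modulus at least $1$, no two of which have a root of unity as their ratio, and let $0<\theta<1$. Suppose that, for infinitely many $n$, there are nonzero integers $h_i$ with $|h_i|\le e^{o(n)}$ and $\|\sum_ih_i\mu_i^n\|<\theta^n$. Then the $\mu_i$ are algebraic integers. Moreover, each conjugate of each $\mu_i$ either has modulus less than $1$ or is a root of unity times some $\mu_j$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Let $\Gamma_0$ be the group generated by the nonzero eigenvalues of $A$, and let $m$ be twice the order of its torsion subgroup. Then $\Gamma_0^m$ is torsion-free. Its real elements are positive: if $\mu\in\Gamma_0$ and $\mu^m$ is real, then the ratio of $\mu$ to its complex conjugate is torsion, so $\mu^{m/2}$ is real.

Up to finitely many terms, the orbit splits into $m$ orbits of $A^m$, each of the form
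\[\bt(n)=\sum_{\lambda\in\Lambda}\bp_\lambda(n)\lambda^n,\qquad\bp_\lambda\ne0.\]
Here $\Lambda$ is a Galois-stable set of algebraic integers, and it generates a torsion-free group $\Gamma$ whose real elements are positive. It suffices to prove two statements about such an orbit. If it lies on a curve, then (3) and (4) hold. If it does not, then it has an independent pair, and there is a sentence whose truth set is not eventually periodic. Proposition~\ref{prop:coding} then applies to the original orbit.

Let $\rho$ be the rank of $\Gamma$. Let $\delta=1$ if some $\bp_\lambda$ is nonconstant, and $\delta=0$ otherwise. The $\Qb$-span of the coordinates of $\bt$ is invariant under shifting $n$, so it has the basis $n^j\lambda^n$, for $\lambda\in\Lambda$ and $j\le\deg\bp_\lambda$. Hence the Zariski closure of the orbit has dimension $\rho+\delta$.

Write $\Tr$ for the trace from the Galois field $\Q(\Gamma)$ to $\Q$, and let $c=\prod_{\lambda\in\Lambda}\lambda\in\Z$. For $\mu\in\Gamma$ and large $j$, the number $c^j\mu$ is a product of elements of $\Lambda$. So $c^n$ and $c^{jn}\Tr(\mu^n)$ are polynomials in $\bt(n)$, as is $nc^n$ if $\delta=1$. These sequences are rational-valued, so the polynomials can be taken over $\Q$. Thus $\Tr(\mu^n)$, and also $n$ if $\delta=1$, are given by elements of $\Q(\bt)$.

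If $\rho=1$, each Galois automorphism sends a generator $\gamma$ of $\Gamma$ to $\gamma^{\pm1}$. So $\gamma$ is rational, or quadratic of norm $1$. Since $\Lambda$ consists of algebraic integers, we may take $\gamma$ to be an integer greater than $1$ or a real quadratic unit greater than $1$.

\medskip\noindent\textbf{Orbits on a curve.} If $\rho+\delta\le1$, then $\bt$ is constant, or a branch, or of the form $\bp(\gamma^n)$ with $\bp\in\Q[s]^k$ and $\gamma\ge2$ an integer. Theorems~\ref{thm:main} and~\ref{thm:BGW} give (3). For Pell branches, (4) follows from Remark~\ref{rem:effective}.

In the other cases we have a 1-parametric sentence in $s$, to be tested at $s=n$ or $s=\gamma^n$. By \cite{MS}, it is effectively equivalent to a quantifier-free sentence in the language expanded by the functions $x\mapsto\lfloor x/|f(s)|\rfloor$, for $f\in\Z[s]$. Long division expresses each closed term as an explicit EQP in $s$. So the truth set is effectively eventually periodic in $s$, which gives (4).

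\medskip
There are three cases with $\rho+\delta\ge2$. We will use the fact that $\Gamma$ is not a finite union of subgroups of smaller rank.

\medskip\noindent\textbf{Case 1: $\rho\ge2$ and $\Gamma\not\subseteq\R$.} For each automorphism $\sigma$, the $\mu\in\Gamma$ with $\sigma\mu$ real form a proper subgroup. It contains $\mu$ whenever it contains a nonzero power of $\mu$, because $\Gamma$ is torsion-free, so it has smaller rank. Hence some $\mu\in\Gamma$ has no real conjugate.

Let $\mu_1,\dots,\mu_s$ be the conjugates $\sigma\mu$ of largest modulus, listed with multiplicity, and put $\zeta_j=\mu_j/|\mu_j|$. If a product of powers of the $\zeta_j$ is a root of unity, then the corresponding product of the $\mu_j$ is real, and hence positive. So the $\zeta_j$ generate a nontrivial torsion-free group. Therefore the points $(\zeta_1^n,\dots,\zeta_s^n)$ are dense in a connected torus $\mathbb T$ of positive dimension, even when $n$ is restricted to an arithmetic progression.

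Let $\alpha_n=\Tr(\mu^{2n})/\Tr(\mu^n)^2$. Along any progression, the limit points of $\alpha_n$ include all values of $\sum z_j^2/(\sum z_j)^2$ on $\mathbb T$. Both sums are real on $\mathbb T$. On a nontrivial one-parameter subgroup $z_j=e^{i\phi_jx}$, the quotient is
\[\frac{\sum_j\cos2\phi_jx}{(\sum_j\cos\phi_jx)^2}=\frac1s\Big(1-\frac{x^2}s\sum_j\phi_j^2+O(x^4)\Big).\]
So these limit points include an open interval that does not depend on the progression. For a rational number $b$ in this interval, the truth set of ``$\alpha<b$'' is not eventually periodic. Along a subsequence converging to a transcendental number, the pair $(\alpha,\alpha^2)$ is independent.

\medskip\noindent\textbf{Case 2: $\rho\ge2$ and $\Gamma\subseteq\R$.} Now $\Gamma$ is dense in $\R_{>0}$. Only finitely many algebraic integers of bounded degree have all their conjugates in $[0,4]$. So we can choose $\mu\in\Gamma\cap(1,2)$ that either is not an algebraic integer or has a conjugate greater than $4$.

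Each nontrivial automorphism fixes a subgroup of $\Gamma$ of smaller rank. Choose $\nu\in\Gamma$ outside these subgroups, and replace it by its largest conjugate. For a large fixed $L$,
\[\alpha_n:=\frac{\Tr(\mu^n\nu^{Ln})}{\Tr(\nu^{Ln})}=\mu^n+O(4^{-n}),\qquad\alpha_n^2=\mu^{2n}+O(2^{-n}).\]
The pair $(\alpha,\alpha^2)$ is independent, with ``moderate'' meaning at most $e^{o(n)}$. Otherwise there would be a $\theta<1$ and infinitely many $n$ with $\|h_1\mu^n+h_2\mu^{2n}\|<\theta^n$, for integers $h_1,h_2$ of size $e^{o(n)}$, not both zero. Theorem~\ref{thm:KMN}, applied to $(\mu)$, $(\mu^2)$, or $(\mu,\mu^2)$, would then contradict the choice of $\mu$.

For periodicity we use a device from the study of integer parts of powers \cite{DN}. Let $\sum_jP_jX^j\in\Z[X]$ be a nonzero polynomial vanishing at $\mu$, and put $y_n=\lfloor\alpha_n\rfloor=\mu^n+O(1)$. The integer $e_n=\sum_jP_jy_{n+j}$ is bounded. It is a definable function of $\bt(n)$, because $\bt(n+j)$ is a linear function of $\bt(n)$. If each sentence ``$e=b$'', for $b\in\Z$, had an eventually periodic truth set, then $e_n$ would be eventually periodic and $y_n$ would be an ELR. Its only root of modulus greater than $1$ would be $\mu$. So $\mu$ would be an algebraic integer with no larger conjugate, again a contradiction.

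\medskip\noindent\textbf{Case 3: $\rho=\delta=1$.} Put $u(n)=\Tr(\gamma^n)$, an increasing sequence of integers. For every prime $p$ we have $u(pn)\equiv u(n)\pmod p$. For every large prime $q$, the sequence $u$ has period $q^2-1$ modulo $q$. Let
\[\alpha_n=u(n)/n,\qquad\beta_n=u(n)^2/n.\]
We show that, for each $m\ge1$, every point of $(\R/\Z)^2$ is a limit point of $(\alpha_n,\beta_n)$ along $n\equiv1\pmod m$. This gives an independent pair, and it shows that the truth set of ``$\{\alpha\}<1/2$'' is not eventually periodic. As in \cite{CKLRS}, we take $n$ to be a product of two primes.

By Dirichlet's theorem, choose a prime $r\ge5$ with $r\equiv1\pmod m$. Then choose a large prime $q>u(r)$ with $q\equiv1\pmod m$ and $q\equiv2\pmod r$, so that $r\nmid q^2-1$. Given $b\not\equiv0\pmod q$, let $p\to\infty$ through primes with
\[p\equiv r\pmod{q^2-1},\qquad pb\equiv u(r)-u(1)\pmod q.\]
Then $n=pq\equiv1\pmod m$. Write $u(pq)=u(q)+pw$, with $w\in\Z$. Modulo $q$ we have $u(pq)\equiv u(p)\equiv u(r)$ and $u(q)\equiv u(1)$, so $w\equiv b$. Hence, modulo $1$,
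\[\alpha_n=\frac{u(q)}{pq}+\frac wq\longrightarrow\frac bq,\qquad
\beta_n=\frac{u(q)^2}{pq}+\frac{w\,(u(pq)+u(q))}q\longrightarrow\frac{b\,(u(r)+u(1))}q.\]
The set of limit points is closed. Letting $q\to\infty$ shows that it contains the circle $\{(x,(u(r)+u(1))x):x\in\R/\Z\}$. Letting $r\to\infty$ shows that it is the whole torus.
\end{proof}

\begin{remark}
Two questions are not settled here. First, we rely on Siegel's theorem for the finite set in Theorem~\ref{thm:main}, and we do not give a way to compute that set. Second, the proof of Theorem~\ref{thm:orbit} gives undecidability for every parameter set that contains an orbit not lying on a curve. We do not know whether undecidability holds for the integer points of every variety of dimension at least two in which they are Zariski dense.
\end{remark}

\end{document}
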